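\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\SF{\mathscr F}
\newcommand\SH{\mathscr H}
\newcommand\CL{\mathcal L}
\newcommand\CD{\mathcal D}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Derivative formulas without bracket conditions]
{Local derivative formulas for hypoelliptic diffusions without bracket conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Local derivative formulas for heat semigroups and harmonic functions, obtained by Arnaudon and Thalmaier under H\"ormander's condition, are established for derivatives of any order assuming hypoellipticity alone. The weights lie in every $L^p$, and nothing is required of Lie brackets or of the Malliavin covariance. Hypoellipticity is also necessary, and in this generality the moments of the weights can grow arbitrarily fast. Under H\"ormander's condition of order $m$, the weight for a derivative of order $k$ at time $t$, localized to a ball of radius $R$, has $L^p$-norm at most $C(\sqrt{p/t}+p/R)^{km}$. For every even $m\ge4$ this bound is optimal in $p$, $t$ and $R$ simultaneously.
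\end{abstract}

\maketitle
\tableofcontents

\noindent{\em Keywords}: Diffusion semigroup, hypoelliptic operator, Bismut formula, exit distribution, logarithmic derivative

\section{Introduction}\label{S1}\noindent
Throughout, $A_0,\dots,A_r$ are smooth vector fields on a manifold $M$ of dimension $n$, and $Z$ is a Brownian motion in $\R^r$ with completed filtration $(\SF_t)$. We write $X_t(x)$, $t<\zeta(x)$, for the maximal solution of the Stratonovich equation
\[
\delta X=\sum_{i=1}^rA_i(X)\,\delta Z^i+A_0(X)\,dt,\qquad X_0=x .
\]
Its generator and its minimal semigroup are
\[
L=A_0+\frac12\sum_{i=1}^rA_i^2,\qquad
P_tf(x)=\E\bigl[f(X_t(x))\,1_{\{t<\zeta(x)\}}\bigr].
\]
For a word $I=(i_1,\dots,i_j)$ in the letters $0,\dots,r$ put $A_I=[\dots[A_{i_1},A_{i_2}],\dots,A_{i_j}]$, and let $\|I\|$ be its length with zeros counted twice. H\"ormander's condition for $\partial_t+L$ reads
\[
\operatorname{span}\{A_I(x)\colon I\ne(0)\}=T_xM\quad\text{for all }x\in M.\tag{H1}
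\]
It is said to hold \emph{with order $m$} at $x$ if the words with $\|I\|\le m$ suffice there.

Fix $t>0$ and a relatively compact open set $D\subset M$. For $x\in D$ let $\tau_D(x)$ be the exit time of $X(x)$ from $D$, and let $\sigma=t\wedge\tau_D(x)$. Arnaudon and Thalmaier \cite[Theorem~7.1]{AT} proved that under (H1), for bounded measurable $f$,
\begin{equation}\label{eq:AT}
d(P_tf)_x=\E\bigl[f(X_t(x))\,1_{\{t<\zeta(x)\}}\,\Phi\bigr],
\end{equation}
where the $T_x^*M$-valued weight $\Phi$ is $\SF_\sigma$-measurable and has moments of all orders. Their Theorem~7.2 is the counterpart for harmonic functions. Both come from a formula for stopped martingales, that is, for the derivative of
\begin{equation}\label{eq:H}
Hg(x)=\E\bigl[g(\sigma,X_\sigma(x))\bigr].
\end{equation}
The weight is built from the inverse Malliavin covariance. As pointed out in \cite{AT}, what the method uses is the integrability of this inverse, which covers some degenerations of infinite order as in \cite{BM}.

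We ask for which generators such formulas exist, and how large the weights have to be. Our main result, Theorem~\ref{thm:main}, is that \emph{hypoellipticity of $\partial_t+L$ suffices}. It yields local weights in every $L^p$, for derivatives of every order. For harmonic functions, hypoellipticity of $L$ suffices. Behind this stands the inequality
\begin{equation}\label{eq:key0}
|\partial^\alpha u|\le C_{\alpha,\theta}\,u^\theta\qquad\text{for every }0<\theta<1,
\end{equation}
valid on compact sets for all solutions with $0\le u\le 1$. (Smoothness and positivity alone give only $\theta=1/2$, and only for first derivatives.) Neither the hypothesis nor the conclusion can be improved. A first order formula for \eqref{eq:H} with weights locally bounded in $L^1$ forces hypoellipticity, and $\|\Phi\|_p$ may grow faster than any prescribed sequence. If (H1) holds with order $m$ and $D$ contains a ball of radius $R\le1$ about $x$, we prove in addition that the weight for a derivative of order $k$ satisfies
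\begin{equation}\label{eq:mom0}
\|\Phi\|_p\le C\Bigl(\sqrt{\frac pt}+\frac pR\Bigr)^{km},\qquad p\ge1 .
\end{equation}
For even $m\ge4$ there are examples in which every local weight obeys the reverse inequality, up to the constant.

In the elliptic case, formulas like \eqref{eq:AT} go back to Bismut \cite{Bi} and Elworthy--Li \cite{EL}, and their local versions to \cite{Th,TW}. Exponentially integrable local weights appear in \cite{ATW}, and for $k=m=1$ the bound \eqref{eq:mom0} corresponds to gradient estimates of the type of Hamilton \cite{Ha} and Souplet--Zhang \cite{SZ}. Explicit weights are known for degenerate systems of special structure \cite{GW,WZ}. Under (H1), the power of $t$ in \eqref{eq:mom0} is that of Kusuoka and Stroock \cite{KS3,Ku}, whose estimate we use; the point of \eqref{eq:mom0} is the joint dependence on $p$, $t$ and $R$. When $A_1,\dots,A_r$ alone are bracket generating, Neel and Sacchelli \cite{NS} bound logarithmic derivatives of the heat kernel away from abnormal minimizers. For symmetric operators of this kind on compact manifolds, Baudoin and Yang \cite{BY} bound its horizontal logarithmic gradient as in the Riemannian case, which in those directions is finer than \eqref{eq:mom0}. Beyond (H1), many criteria for hypoellipticity are known, see \cite{KS2,Mo,BM,Ch}. The results closest to \eqref{eq:key0} there seem to be the Harnack inequalities of Bony's type in \cite{BBB,KP}. They control $u$ near one point by its value at another point, from which a whole neighbourhood of the first is accessible. For $\partial_t+L$ the two points can never coincide, whereas in \eqref{eq:key0} they must.

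Section~\ref{S2} contains preliminaries on harmonic functions. In Section~\ref{S3} we show that a hypoelliptic diffusion is very unlikely to travel a fixed distance within a set of small measure. This fact takes the place of the Malliavin covariance in Section~\ref{S4}, where the derivative formulas are proved. Section~\ref{S5} gives the converse, Section~\ref{S6} the bound \eqref{eq:mom0}, and Section~\ref{S7} the examples.

\section{Hypoellipticity and Harmonic Functions}\label{S2}\noindent
To treat semigroups and harmonic functions together, consider an operator
\[
\CL=B_0+\frac12\sum_{i=1}^rB_i^2
\]
on a manifold $N$ of dimension $d$, with diffusion $Y(z)$ and exit times $\tau_U(z)$. We always assume that \emph{the smooth vector fields $B_0,\dots,B_r$ have no common zero}. This is automatic for $\CL=\partial_t+L$ on $\R\times M$, where $Y_s(s_0,x)=(s_0+s,X_s(x))$. As usual, $\CL$ is hypoelliptic if a distribution $u$ is smooth on every open set on which $\CL u$ is smooth.

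A bounded Borel function $u$ on an open set $U$ is called \emph{harmonic} if $u(z)=\E[u(Y_\varsigma(z))]$ whenever $W\Subset U$ is open, $z\in W$, and $\varsigma\le\tau_W(z)$ is a bounded stopping time. Then $u(Y_{s\wedge\tau_W})$ is a martingale. With the supremum norm, the harmonic functions form a Banach space $\SH(U)$. A bounded smooth function is harmonic if and only if $\CL u=0$.

To \emph{localize} at a point means to take a chart centred there and to replace the $B_i$ by compactly supported fields on $\R^d$ which agree with them near $0$. We then put $D_\rho=\{|z|<\rho\}$ and $\tau_\rho=\tau_{D_\rho}$, and use only radii for which the fields are unchanged near $\bar D_\rho$. The formal adjoint of the localized operator is $\CL'+c_0$, where $c_0\in C_c^\infty$ and
\[
\CL'=-B_0+\sum_{i=1}^r(\operatorname{div}B_i)B_i+\frac12\sum_{i=1}^rB_i^2 .
\]
The fields of $\CL'$ do not all vanish at $0$ either. For $V$ smooth and constant outside a compact set, let
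\[
P_t^Vf(z)=\E\Bigl[\exp\Bigl(-\int_0^tV(Y_s(z))\,ds\Bigr)f(Y_t(z))\Bigr].
\]
By the smoothness of the stochastic flow \cite{Kun}, $P^V_t$ preserves $C_c^\infty$, and on this space $\partial_tP_t^V=(\CL-V)P_t^V=P_t^V(\CL-V)$. Its adjoint is therefore the corresponding semigroup for $\CL'$ and $V-c_0$. In particular, with $\beta=\|c_0\|_\infty$,
\begin{equation}\label{eq:Leb}
\int\E[f(Y_t(z))]\,dz\le e^{\beta t}\int f\,dz,\qquad f\ge0 .
\end{equation}

\begin{lemma}\label{lem:V}
For each $\kappa>0$ there are $\rho,C>0$ and a smooth $V\ge0$, vanishing on $D_\rho$ and constant outside a compact set, such that $P_t^V1\le Ce^{-\kappa t}$. In particular,
\begin{equation}\label{eq:exit}
\PP\{\tau_R(z)>t\}\le Ce^{-\kappa t}\qquad\text{for }R\le\rho,\ z\in D_R,\ t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(z)=|z|^2$ if $B_i(0)\ne0$ for some $i\ge1$, and $\psi(z)=\langle B_0(0),z\rangle$ otherwise. Then $\CL\psi(0)>0$, and we rescale $\psi$ so that $\CL\psi(0)=2\kappa$. Take a smooth $w>0$ equal to $1-\psi$ near $0$ and to $1$ outside a compact set. The bounded function $\kappa+\CL w/w$ is negative near $0$, so it lies below some $V$ of the required kind. Now $(\CL-V)w\le-\kappa w$, whence $P_t^Vw\le e^{-\kappa t}w$.
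\end{proof}

Statements of the following type are known, see for instance \cite{FH,KV}. We include a proof because we need smoothness of the function itself, not just of a modification, under hypoellipticity alone.

\begin{prop}\label{prop:smooth}
Let $\CL$ be hypoelliptic. Then $\SH(U)\subset C^\infty(U)$, and for $K\subset U$ compact and $k\ge0$ there is $C$ such that
\begin{equation}\label{eq:apriori}
\|u\|_{C^k(K)}\le C\|u\|_\infty,\qquad u\in\SH(U).
\end{equation}
\end{prop}

\begin{proof}
By hypoellipticity, the bounded smooth solutions of $\CL u=0$ on an open set form a Banach space under the supremum norm. The closed graph theorem gives \eqref{eq:apriori} for them, so they are stable under bounded pointwise limits. It remains to see that $u\in\SH(U)$ is such a solution near a given point.

Localize there and take $D_R\Subset U$. Choose $V$ and $\rho$ by Lemma~\ref{lem:V} with $\kappa=1$. After enlarging $V$ and decreasing $\rho$, we have $V\ge1$ outside $D_{R/2}$. For $j\ge1$ consider the random probability measure $\mu_j(dt)=-d\exp(-j\int_0^tV(Y_s)\,ds)$ and the Markov kernel
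\[
T_jf=\E\int_0^\infty f(Y_t)\,\mu_j(dt)=\int_0^\infty P_t^{jV}(jVf)\,dt .
\]
For $f\in C_c^\infty$, the function $T_jf$ is continuous and $(jV-\CL)T_jf=jVf$ in the sense of distributions. Hence it is a smooth solution on $D_\rho$. By a monotone class argument the same is true for every bounded Borel $f$.

Take $f=u1_{D_R}$ and $z\in D_\rho$. Since $u(Y_{t\wedge\tau_R})$ is a bounded martingale and $\mu_j$ has an adapted density, $u(z)=\E\int u(Y_{t\wedge\tau_R})\,\mu_j(dt)$. Therefore
\[
|u(z)-T_jf(z)|\le2\|u\|_\infty\,\E\exp\Bigl(-j\int_0^{\tau_R}V(Y_s)\,ds\Bigr).
\]
The integral is almost surely positive, so $T_jf\to u$ boundedly and pointwise on $D_\rho$.
\end{proof}

\section{A Crossing Estimate for Sets of Small Measure}\label{S3}\noindent
In this section $\CL$ is hypoelliptic. We localize at a point and fix $R$ such that \eqref{eq:exit} holds with some $\kappa\ge\beta+2$. Lebesgue measure is denoted by $|\cdot|$.

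\begin{lemma}\label{lem:cross}
Let $0<a<b\le R$ and $q>0$. There is $C$ such that
\[
\PP\{\tau_O(z)\ge\tau_b(z)\}\le C\,|O|^q
\]
for all open sets $O\subset D_R$ and all $|z|\le a$.
\end{lemma}

\begin{proof}
We begin with the exponent $q_0=1/(4d+4)$. Fix $a<a'<a''<b$ and put
\[
g(z)=\E\int_0^{\tau_b(z)}1_{O\setminus D_{a'}}(Y_s(z))\,ds .
\]
By \eqref{eq:exit}, $g$ is bounded independently of $O$. By \eqref{eq:Leb} and \eqref{eq:exit},
\[
\int_{D_b}g\,dz\le\int_0^\infty\min\{e^{\beta s}|O|,\,Ce^{-\kappa s}\}\,ds\le C|O|^{1/2}.
\]
The strong Markov property shows that $g\in\SH(D_{a'})$. So $g$ is Lipschitz on $\bar D_a$, with a constant independent of $O$. For $|z|\le a$ we thus have $g\ge g(z)/2$ on a subset of $\bar D_a$ of measure at least $c\,g(z)^d$, and hence
\[
g(z)^{d+1}\le C|O|^{1/2}.
\]
Let $S$ be the time which $Y(z)$ needs, after $\tau_{a''}(z)$, to leave the shell $\{a'<|y|<b\}$. As the coefficients are bounded, $\PP\{S\le s\}\le Cs$. On $\{\tau_O\ge\tau_b\}$ the occupation time defining $g(z)$ is at least $S$. Consequently
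\[
\PP\{\tau_O(z)\ge\tau_b(z)\}\le\inf_{s>0}\bigl(Cs+g(z)/s\bigr)\le C\sqrt{g(z)}\le C|O|^{q_0}.
\]

For general $q$, take radii $a=a_0<\dots<a_J=b$ with $Jq_0\ge q$. A path which stays in $O$ until $\tau_b$ crosses each of the $J$ shells within $O$. The strong Markov property at $\tau_{a_1},\dots,\tau_{a_{J-1}}$ bounds the probability of this by $C|O|^{Jq_0}$.
\end{proof}

We shall apply this to the set where the derivatives of a harmonic function are much larger than the function. Write $j^ku=(\partial^\alpha u)_{1\le|\alpha|\le k}$. We need the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $\pi\ne0$ is a polynomial of degree at most $J$ and $Q\subset\R^d$ is a cube, then
\begin{equation}\label{eq:Remez}
\bigl|\{y\in Q\colon|\pi(y)|\le s\sup\nolimits_Q|\pi|\}\bigr|\le4d\,s^{1/J}|Q|,\qquad s>0.
\end{equation}

\begin{lemma}\label{lem:thin}
Let $k\ge1$, $0<\eps<1$ and $0<b<R$. There are $q,C>0$ such that for all $u\in\SH(D_R)$ with $0\le u\le1$ and all $0<\eta\le1$, the open set
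\begin{equation}\label{eq:O}
O=\bigl\{y\in D_b\colon|j^ku(y)|>\eta^{-\eps}(u(y)+\eta)\bigr\}
\end{equation}
satisfies $|O|\le C\eta^q$.
\end{lemma}

\begin{proof}
We may assume $\eta$ small. Put $\ell=\eta^{\eps/(2k)}$ and fix an integer $J\ge k+2k/\eps$. Cover $D_b$ by non-overlapping cubes of side $\ell$ inside a fixed compact subset of $D_R$. On such a cube $Q$, let $\pi$ be the Taylor polynomial of degree $J$ of $u+\eta$ at the centre. By \eqref{eq:apriori},
\[
|u+\eta-\pi|+|j^ku-j^k\pi|\le C\ell^{J+1-k}\le\eta/2\quad\text{on }Q.
\]
At a point $y\in O\cap Q$ we have $|j^ku(y)|>\eta$, and therefore
\[
|\pi(y)|\le\tfrac32(u(y)+\eta)\le3\eta^\eps|j^k\pi(y)|
\le C\eta^\eps\ell^{-k}\sup\nolimits_Q|\pi|=C\eta^{\eps/2}\sup\nolimits_Q|\pi| .
\]
The third inequality is the equivalence of norms on polynomials of degree at most $J$, rescaled to $Q$. Now \eqref{eq:Remez} gives $|O\cap Q|\le C\eta^{\eps/(2J)}|Q|$, and we sum over the cubes.
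\end{proof}

\section{Derivative Formulas for Hypoelliptic Generators}\label{S4}\noindent
By the two lemmas, the diffusion leaves the set \eqref{eq:O} before it leaves $D_b$, except with probability $O(\eta)$. Stopping it at that moment gives the basic inequality.

\begin{thm}\label{thm:key}
Let $\CL$ be hypoelliptic, $U\subset N$ open and $K\subset U$ compact. For every differential operator $\CD$ with smooth coefficients and every $0<\theta<1$ there is $C$ such that
\[
|\CD u|\le C\,u^\theta\quad\text{on }K
\]
for all $u\in\SH(U)$ with $0\le u\le1$.
\end{thm}

\begin{proof}
We localize at a point of $K$. By compactness it suffices to bound $v=j^ku$ near $0$, for given $k\ge1$. Choose $1<\lambda\le2$ and $0<\eps<1$ with $(1-\eps)/\lambda^2\ge\theta$.

The first step is a computation of Bernstein's type. We have
\[
[\CL,\partial^\alpha]=\sum_{i=1}^rB_i[B_i,\partial^\alpha]+[B_0,\partial^\alpha]
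-\frac12\sum_{i=1}^r[B_i,[B_i,\partial^\alpha]],
\]
and each commutator on the right has order at most $|\alpha|$ and no constant term. Hence $\CL u=0$ implies $|\CL v|\le C(|v|+\sum_{i\ge1}|B_iv|)$. Where $v\neq0$ it follows that
\begin{equation}\label{eq:Bern}
\CL|v|^\lambda\ge\lambda|v|^{\lambda-2}\Bigl(\langle v,\CL v\rangle
+\frac{\lambda-1}2\sum_{i=1}^r|B_iv|^2\Bigr)\ge-\kappa_0|v|^\lambda,
\end{equation}
with $\kappa_0>0$ depending only on $k$, $\lambda$ and the localized fields.

Next choose $D_R\Subset U$ so that \eqref{eq:exit} holds with $\kappa>\max\{\beta+2,\ \kappa_0\lambda/(\lambda-1)\}$. Put $a=R/4$ and $b=R/2$. By \eqref{eq:apriori}, $|v|\le C$ on $\bar D_b$. Let $|z|\le a$ and let $\eta\in{]0,1]}$ satisfy $\eta\ge u(z)$. Define $O$ by \eqref{eq:O} and put $\varsigma=\tau_O(z)\le\tau_b(z)$, so that $\varsigma=0$ if $z\notin O$. Since $v\ne0$ on $\bar O$, It\^o's formula, \eqref{eq:Bern} and dominated convergence give
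\[
|v(z)|^\lambda\le\E\bigl[e^{\kappa_0\varsigma}|v(Y_\varsigma)|^\lambda\bigr].
\]
By H\"older's inequality and the choice of $\kappa$,
\[
|v(z)|^{\lambda^2}\le C\,\E\bigl[|v(Y_\varsigma)|^{\lambda^2}\bigr]\le C\,\E|v(Y_\varsigma)| .
\]
On $\{\varsigma<\tau_b\}$ we have $Y_\varsigma\in D_b\setminus O$. The complementary event has probability at most $C\eta$, by Lemma~\ref{lem:thin} and Lemma~\ref{lem:cross} with a sufficiently large exponent. As $\E[u(Y_\varsigma)]=u(z)\le\eta$, we obtain
\[
\E|v(Y_\varsigma)|\le\eta^{-\eps}\,\E[u(Y_\varsigma)+\eta]+C\eta\le C\eta^{1-\eps}.
\]
Thus $|v(z)|\le C\eta^\theta$. Take $\eta=u(z)$, or let $\eta\to0$ if $u(z)=0$.
\end{proof}

Applied to exit probabilities, this inequality yields the derivative formulas.

\begin{thm}\label{thm:main}
Assume that $\partial_t+L$ is hypoelliptic on $\R\times M$. Let $t>0$, let $D\subset M$ be open and relatively compact, and put $\sigma=t\wedge\tau_D(x)$. Let $\CD$ be a differential operator on $M$ with smooth coefficients, of any order. For each $x\in D$ there is a random variable $\Phi(x)$, which is a function of $(\sigma,X_\sigma(x))$ and in particular $\SF_\sigma$-measurable, with the following properties.
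\begin{itemize}
\item[(i)] For all $1\le p<\infty$ and compact $K\subset D$, $\ \sup_{x\in K}\|\Phi(x)\|_p<\infty$.
\item[(ii)] For $g$ bounded and Borel on $[0,t]\times\bar D$, the function $Hg$ of \eqref{eq:H} is smooth on $D$, and
\begin{equation}\label{eq:formula}
\CD(Hg)(x)=\E\bigl[g(\sigma,X_\sigma(x))\,\Phi(x)\bigr].
\end{equation}
\item[(iii)] For $f$ bounded and Borel on $M$,
\begin{equation}\label{eq:semigroup}
\CD(P_tf)(x)=\E\bigl[f(X_t(x))\,1_{\{t<\zeta(x)\}}\,\Phi(x)\bigr].
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Take $\CL=\partial_t+L$ and $U={]-1,t[}\times D$, and extend $g$ by zero to negative times. By the strong Markov property,
\begin{equation}\label{eq:ug}
u_g(z)=\E\bigl[g(Y_{\tau_U(z)}(z))\bigr]
\end{equation}
belongs to $\SH(U)$. So $Hg=u_g(0,\cdot)$ is smooth. Let $\omega_x$ be the law of $(\sigma,X_\sigma(x))$, and put $\nu_x(S)=\CD(H1_S)(x)$ for Borel sets $S$. This set function is additive, and Theorem~\ref{thm:key} gives
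\[
|\nu_x(S)|\le C_{\theta,K}\,\omega_x(S)^\theta,\qquad x\in K,\ 0<\theta<1 .
\]
Hence $\nu_x$ is a finite signed measure with a density $\phi_x$ relative to $\omega_x$. For $S=\{\pm\phi_x>s\}$ we get $s\,\omega_x(S)\le C_{\theta,K}\,\omega_x(S)^\theta$, so that
\[
\omega_x\{|\phi_x|>s\}\le2\,(C_{\theta,K}/s)^{1/(1-\theta)}.
\]
Since $\theta$ is arbitrary, $\Phi(x)=\phi_x(\sigma,X_\sigma(x))$ satisfies (i). Formula \eqref{eq:formula} holds for simple $g$ by construction, and in general by uniform approximation and \eqref{eq:apriori}. For (iii) take $g(s,y)=P_{t-s}f(y)$. Then $g(\sigma,X_\sigma)$ is the conditional expectation of $f(X_t)1_{\{t<\zeta\}}$ given $\SF_\sigma$, and $Hg=P_tf$ on $D$.
\end{proof}

\begin{thm}\label{thm:harm}
Assume that $L$ is hypoelliptic. Let $D$ be open and relatively compact, with $\sigma=\tau_D(x)<\infty$ a.s.\ for all $x\in D$, and let $\CD$ be as above. There are random variables $\Phi(x)$, functions of $X_\sigma(x)$, which satisfy {\rm(i)} and have the following property. For each bounded Borel $g$ on $\partial D$, the function $u(x)=\E[g(X_\sigma(x))]$ is smooth on $D$ and
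\begin{equation}\label{eq:harm}
\CD u(x)=\E\bigl[g(X_\sigma(x))\,\Phi(x)\bigr].
\end{equation}
\end{thm}

\begin{proof}
The fields have no common zero in $D$, because the diffusion would never leave such a point. So the preceding proof applies with $\CL=L$ and $N=U=D$.
\end{proof}

If $u(x)=\E[f(X_{\tau(x)}(x))]$, where $\tau(x)$ is the finite exit time from a larger domain, conditioning on $\SF_\sigma$ turns \eqref{eq:harm} into $\CD u(x)=\E[f(X_{\tau(x)}(x))\,\Phi(x)]$. This is the form of \cite[Theorem~7.2]{AT}.

\section{Necessity of Hypoellipticity}\label{S5}\noindent
The converse rests on a bootstrap argument which will serve again in Section~\ref{S7}. We slow the diffusion down by a cutoff function, a device used in \cite{TW,AT,KV}.

\begin{lemma}\label{lem:boot}
Let $0<\gamma\le1$. If the harmonic functions on all open subsets of $N$ are locally $\gamma$-H\"older continuous, then $\CL$ is hypoelliptic. For $\CL=\partial_t+L$ it is enough that they are locally $\gamma$-H\"older continuous in space, locally uniformly in time.
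\end{lemma}

\begin{proof}
The second assertion reduces to the first. Indeed, if $\tau$ is the exit time of $X(x)$ from a small ball about $x$, then locally uniformly
\[
u(s,x)-u(s+h,x)=\E\bigl[u(s+h\wedge\tau,X_{h\wedge\tau}(x))-u(s+h,x)\bigr]=O(h^{\gamma/2}).
\]

For the first assertion, let $u$ lie in the Sobolev space $H^s_{\rm loc}$ near a point, for some $s\in\R$, with $\CL u$ smooth there. It suffices to show that $u\in H^{s+\gamma/10}_{\rm loc}$ near that point. Take a cutoff $\varphi$ of small support, equal to $1$ near the point. The operator $\varphi^2\CL$ has H\"ormander form with compactly supported fields. We use it as our localization and call it $\CL$ again. Multiplying $u$ by a cutoff equal to $1$ near $\operatorname{supp}\varphi$, we may assume $u\in H^s(\R^d)$ and $\CL u\in C_c^\infty$.

Fix an integer $k\ge2|s|+2$. Let $V$ be the sum of the potentials given by Lemma~\ref{lem:V} for $\CL$ and for $\CL'$, with $\kappa$ to be chosen; it vanishes on some $D_\rho$. For $f\in C_c^\infty$ and $|\alpha|\le k$, differentiation under the expectation gives
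\[
|\partial^\alpha P_t^Vf(z)|\le\E\Bigl[e^{-\int_0^tV(Y)}\;\Xi_t(z)\sum_{|\alpha'|\le k}|\partial^{\alpha'}f|(Y_t(z))\Bigr].
\]
Here $\Xi_t(z)$ is a fixed polynomial in the absolute values of the $z$-derivatives of $Y_t(z)$ and of $\int_0^tV(Y(z))$. The moments of the derivatives of the flow grow at most exponentially. Hence $\sup_z\|\Xi_t(z)\|_4\le C_Ve^{\kappa_1t}$ with $\kappa_1$ \emph{independent of $V$}. The exponential factor has $L^4$-norm at most $C_Ve^{-\kappa t/4}$. By H\"older's inequality and \eqref{eq:Leb},
\[
\|P_t^Vf\|_{H^k}\le C_V\,e^{(\kappa_1+\beta/2-\kappa/4)t}\|f\|_{H^k}.
\]
The same argument applies to the adjoint semigroup and, without derivatives, to $P_t^V$ on $L^2$ and $L^{3/2}$. So for large $\kappa$ the operator $G=\int_0^\infty P_t^V\,dt$ is bounded on $L^{3/2}$, on $H^{\pm k}$, and by interpolation on the intermediate Sobolev spaces. The identity $G(V-\CL)f=f$ extends from $C_c^\infty$ to $H^s$. Take $\chi\in C_c^\infty(D_\rho)$ equal to $1$ near $0$ and put $Tf=\chi\,G(Vf)$. Then
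\begin{equation}\label{eq:repr}
\chi u=Tu-\chi\,G(\CL u),\qquad G(\CL u)\in H^k .
\end{equation}

For bounded Borel $f$, the function $G(Vf)$ is harmonic on $D_\rho$ and bounded by $\|f\|_\infty$. The hypothesis and the closed graph theorem give
\[
\|Tf(\cdot+y)-Tf\|_\infty\le C|y|^\gamma\|f\|_\infty .
\]
Interpolating with the bound on $L^{3/2}$ by the Riesz--Thorin theorem, we get $\|Tf(\cdot+y)-Tf\|_{L^2}\le C|y|^{\gamma/4}\|f\|_{L^2}$. So $T$ is bounded from $L^2$ to $H^{\gamma/5}$. It is also bounded on $H^{\pm k}$, and $|s|\le k/2$. A second interpolation shows that $T$ maps $H^s$ into $H^{s+\gamma/10}$, and \eqref{eq:repr} finishes the proof.
\end{proof}

\begin{thm}\label{thm:iff}
The following are equivalent.
\begin{itemize}
\item[(a)] $\partial_t+L$ is hypoelliptic.
\item[(b)] The conclusions of Theorem~\ref{thm:main} hold for all $t$, $D$ and $\CD$.
\item[(c)] For all $t$ and $D$ there are $T_x^*M$-valued random variables $\Phi(x)$, with $\E|\Phi(x)|$ locally bounded on $D$, such that for every bounded Borel $g$ the function $Hg$ is differentiable on $D$ and $d(Hg)_x=\E[g(\sigma,X_\sigma(x))\,\Phi(x)]$.
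\end{itemize}
If $A_0,\dots,A_r$ have no common zero, the analogous equivalence holds for $L$ and the formulas of Theorem~\ref{thm:harm}.
\end{thm}

\begin{proof}
Only (c)$\Rightarrow$(a) remains. Let $u\in\SH(U)$ and $[s_0-t,s_0+2t]\times\bar D\subset U$. For $|s-s_0|\le t$ we have $u(s,\cdot)=Hg$ on $D$ with $g=u(s+\cdot\,,\cdot)$. By (c), these functions are locally Lipschitz, uniformly in $s$, and Lemma~\ref{lem:boot} applies. For $L$ one argues in the same way on small balls, whose exit times are finite by \eqref{eq:exit}.
\end{proof}

\section{Moments of the Weights under H\"ormander's Condition}\label{S6}\noindent
Suppose first that $M=\R^n$, that the fields $A_i$ are of class $C_b^\infty$ (bounded together with all derivatives), and that
\begin{equation}\label{eq:UH}
\partial_j=\sum_{I\ne(0),\ \|I\|\le m}c_{j,I}\,A_I,\qquad c_{j,I}\in C_b^\infty,\quad j=1,\dots,n.
\end{equation}
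In this situation the theorem of Kusuoka and Stroock \cite{KS3}, see also \cite{Ku}, gives $\|P_h(A_Ig)\|_\infty\le Ch^{-\|I\|/2}\|g\|_\infty$ for the words $I$ in \eqref{eq:UH}, $0<h\le1$ and $g\in C_c^\infty$. Writing $cA_Ig=A_I(cg)-(A_Ic)g$, we deduce
\begin{equation}\label{eq:KS}
\|P_h(\partial_jg)\|_\infty\le Ch^{-m/2}\|g\|_\infty .
\end{equation}

We convert this uniform bound into one relative to the value of a positive solution. The idea is that a martingale with values in $[e^{-p},1]$ has entropy at most $p$. If time is divided into many more than $p$ steps, it therefore grows by a bounded factor in most of them, and in those steps \eqref{eq:KS} can be used after a truncation.

\begin{prop}\label{prop:log}
Assume \eqref{eq:UH}. For each $k\ge0$ there is $C_k$, depending only on $k$ and the fields, with the following property. Let $p\ge1$, $t>0$ and $0<R\le1$. Let $u$ be a smooth solution of $(\partial_s+L)u=0$ near $Q=[0,t]\times\bar B(x,R)$, with $e^{-p}\le u\le1$ on $Q$. Then the spatial derivatives of order $|\alpha|\le k$ satisfy
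\[
\ell^{km}\,|\partial^\alpha u|\le C_k\,u\quad\text{on }Q,\qquad
\ell(s,y)=\min\Bigl\{\sqrt{\frac{t-s}p},\ \frac{R-|y-x|}p\Bigr\}.
\]
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Note that $\ell\le1/p\le1$. Let $v=j^ku$, formed with spatial derivatives. We must bound the finite number $S=\sup_Q\ell^{km}|v|/u$.

Fix $z=(s_0,y)\in Q$ with $\ell_0=\ell(z)>0$, and put $\rho=p\ell_0/2\le1/2$. The cylinder $[s_0,s_0+p\ell_0^2/2]\times\bar B(y,\rho)$ lies in $Q$, and $\ell\ge\ell_0/2$ on it. There we have
\begin{equation}\label{eq:Lam}
|v|\le\Lambda u,\qquad|\partial^{\alpha'}u|\le\Lambda'u\quad(|\alpha'|<k),
\end{equation}
with $\Lambda=S(\ell_0/2)^{-km}$ and $\Lambda'=C_{k-1}(\ell_0/2)^{-(k-1)m}$. For a small $\eps\in{]0,1/2]}$ set
\[
T=\eps^3p\ell_0^2,\qquad J=\lceil p/\eps\rceil,\qquad h=T/J ,
\]
so that $\eps^4\ell_0^2/2\le h\le1$. Write $X_s=X_s(y)$ and $Y_s=(s_0+s,X_s)$.

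\smallskip\noindent\emph{Step 1: transport of the derivatives.}
There are $C_b^\infty$ matrix functions $E_i$ with $j^k(A_if)=A_i(j^kf)+E_i\,j^kf$. Let $\Gamma$ solve
\[
\delta\Gamma=\Gamma\Bigl(\sum_{i=1}^rE_i(X)\,\delta Z^i+E_0(X)\,ds\Bigr),\qquad\Gamma_0=\mathrm{id}.
\]
For smooth $f$ on space-time,
\[
\delta\bigl(\Gamma\,j^kf(Y)\bigr)=\sum_{i=1}^r\Gamma\,j^k(A_if)(Y)\,\delta Z^i+\Gamma\,j^k\bigl((\partial_s+A_0)f\bigr)(Y)\,ds .
\]
Using this for $u$ and for $A_iu$, we see that the It\^o drift of $\Gamma v(Y)$ is $\Gamma\,j^k((\partial_s+L)u)(Y)=0$.

Let $\tau$ be the first time at which $|X-y|=\rho/2$ or $\|\Gamma-\mathrm{id}\|=\eps$. Up to $\tau$, the It\^o coefficients of $X$ and $\Gamma$ are bounded by a constant. Moreover $T=4\eps^3\rho^2/p\le\eps^3/p$. If $\eps$ is small, independently of $p$ and $z$, the exponential martingale inequality gives
\begin{equation}\label{eq:tau}
\PP\{\tau\le T\}\le Ce^{-c\rho^2/T}+Ce^{-c\eps^2/T}\le Ce^{-cp/\eps}\le\eps e^{-p}\le\eps\,u(z).
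\end{equation}
The sequence $u_j=u(Y_{jh\wedge\tau})$, $0\le j\le J$, is a martingale. By optional stopping for $\Gamma v(Y)$ and \eqref{eq:Lam},
\begin{equation}\label{eq:step1}
\bigl|v(z)-\E[v(Y_{jh\wedge\tau})]\bigr|\le\eps\Lambda\,\E[u_j]=\eps\Lambda\,u(z).
\end{equation}

\noindent\emph{Step 2: truncation.}
Fix a component $\partial^\alpha u=\partial_i\partial^{\alpha'}u$ of $v$. Take $\chi\in C_c^\infty(B(y,\rho))$ with $0\le\chi\le1$, $\chi=1$ on $B(y,\rho/2)$ and $|d\chi|\le C/\rho$. Take a smooth $\vartheta\colon\R\to[-2,2]$ which is the identity on $[-1,1]$ and satisfies $0\le\vartheta'\le1$. For $1\le j\le J$ put $f_j=\partial^{\alpha'}u(s_0+jh,\cdot)$, $b_j=e^2\Lambda'u_{j-1}$ and
\[
\xi_j=1_{\{\tau>(j-1)h\}}\,\bigl(\chi\,\vartheta'(f_j/b_j)\,\partial_if_j\bigr)(X_{jh}).
\]
The function in parentheses differs by at most $Cb_j/\rho$ from $\partial_ig_j$, where $g_j=\chi\,b_j\,\vartheta(f_j/b_j)$. This test function is $\SF_{(j-1)h}$-measurable and bounded by $2b_j$. So the Markov property and \eqref{eq:KS} give
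\begin{equation}\label{eq:step2}
|\E[\xi_j]|\le C(h^{-m/2}+\rho^{-1})\,\E[b_j]\le C_\eps\,\ell_0^{-km}u(z).
\end{equation}
Both $\xi_j$ and $\partial^\alpha u(Y_{jh\wedge\tau})$ are bounded by $\Lambda$. On $\{\tau>T\}$ they differ by at most $\Lambda u_j$. If moreover $u_j\le e^2u_{j-1}$, then $|f_j(X_{jh})|\le b_j$ and they coincide. With \eqref{eq:tau} we get
\begin{equation}\label{eq:step2b}
\E\bigl|\partial^\alpha u(Y_{jh\wedge\tau})-\xi_j\bigr|
\le2\eps\Lambda\,u(z)+\Lambda\,\E\bigl[u_j1_{\{u_j>e^2u_{j-1}\}}\bigr].
\end{equation}

\noindent\emph{Step 3: entropy.}
For $a,b>0$ one has $a1_{\{a>e^2b\}}\le a\log(a/b)-a+b$. Since $(u_j)$ is a martingale with values in $[e^{-p},1]$,
\[
\sum_{j=1}^J\E\bigl[u_j1_{\{u_j>e^2u_{j-1}\}}\bigr]\le\E[u_J\log u_J]-u_0\log u_0\le p\,u(z)\le\eps J\,u(z).
\]
Adding \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step2b} and averaging over $j$, we find
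\[
|\partial^\alpha u(z)|\le\bigl(C_\eps\ell_0^{-km}+4\eps\Lambda\bigr)u(z).
\]
As $z$ and $\alpha$ were arbitrary, $S\le C_\eps+C\eps S$ with $C$ independent of $\eps$. It remains to fix $\eps$ with $C\eps\le1/2$.
\end{proof}

We return to a general manifold, with an auxiliary Riemannian metric. Under (H1), both $\partial_t+L$ and $L$ are hypoelliptic \cite{Ho}.

\begin{thm}\label{thm:mom}
Assume {\rm(H1)}, with order $m$ at the points of a compact set $K$. Let $\CD$ have order $k\ge1$. There is $C$ such that for all $x\in K$, $t>0$, $0<R\le1$ and all relatively compact open $D\supset B(x,R)$, the weight of Theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:mom}
\|\Phi(x)\|_p\le C\Bigl(\sqrt{\frac pt}+\frac pR\Bigr)^{km}\qquad\text{for all }p\ge1 .
\end{equation}
In particular $\E\exp(c\,|\Phi(x)|^{1/(km)})<\infty$ for some $c>0$. The same holds, with $t=\infty$, for the weight of Theorem~\ref{thm:harm}.
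\end{thm}

\begin{proof}
Cover $K$ by the unit balls of finitely many charts onto $\R^n$, in each of which (H1) holds with order $m$ on $\{|y|\le3\}$. In such a chart, multiply the $A_i$ by a cutoff equal to $1$ near $\{|y|\le3\}$. Add the diffusion fields $\psi\partial_1,\dots,\psi\partial_n$, where $\psi$ is smooth, $\psi=0$ for $|y|\le2$ and $\psi=1$ for $|y|\ge3$. The new system satisfies \eqref{eq:UH}, and its generator is $L$ on $\{|y|<2\}$.

For some $c>0$ depending only on the charts, the closed coordinate ball of radius $cR$ about $x$ lies in $D\cap\{|y|<2\}$. Let $0\le g\le1$ and let $u_g$ be given by \eqref{eq:ug}. Apply Proposition~\ref{prop:log} to $(u_g+e^{-p})/2$, with $2p$, $t/2$, $cR$ in place of $p$, $t$, $R$. This gives
\[
\bigl|\E[g(\sigma,X_\sigma)\,\Phi]\bigr|\le\Lambda_p\bigl(\E[g(\sigma,X_\sigma)]+e^{-p}\bigr),\qquad
\Lambda_p=C\Bigl(\sqrt{\frac pt}+\frac pR\Bigr)^{km}.
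\]
Taking for $g$ the indicator of $\{\pm\phi_x>2\Lambda_p\}$, we obtain
\[
\PP\{|\Phi|>2\Lambda_p\}\le2e^{-p},\qquad p\ge1,
\]
which proves the exponential integrability. For $s\ge1$ we have $\Lambda_{sp}\le s^{km}\Lambda_p$. So $\xi=(|\Phi|/2\Lambda_p)^{1/(km)}$ satisfies $\PP\{\xi>s\}\le2e^{-sp}$. Integration gives $\E[\xi^{kmp}]\le1+2(km)^{kmp}$, which implies \eqref{eq:mom}. In the harmonic case, regard $u$ as a solution independent of time and let $t\to\infty$ in Proposition~\ref{prop:log}.
\end{proof}

\section{Optimality of the Integrability: Two Examples}\label{S7}\noindent
On $M=\R^3$ take $A_1=\partial_1$, $A_2=\partial_2$ and $A_0=a(x_1)\partial_3$. The function $a$ is smooth, even and convex, with $a(0)=0$ and $a>0$ elsewhere. Thus
\[
X_s(x)=\Bigl(x_1+Z^1_s,\ x_2+Z^2_s,\ x_3+\int_0^sa(x_1+Z^1_{s'})\,ds'\Bigr).
\]
Let $D={]-R,R[}^3$, $x=0$ and $\CD=\partial_3^k$. Because the third coordinate cannot decrease, there is a lower bound for \emph{every} local weight.

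\begin{lemma}\label{lem:lower}
Let $\Phi$ be any integrable $\SF_\sigma$-measurable random variable for which \eqref{eq:semigroup} holds for all bounded Borel $f$. Then, for all $\rho>0$ and $p\ge1$,
\begin{equation}\label{eq:lower}
\|\Phi\|_p\ge\bigl(\rho^2a(\rho)\bigr)^{-k}
\exp\Bigl(-\frac3p\min\Bigl\{\frac t{\rho^2},\frac R\rho\Bigr\}\Bigr).
\end{equation}
The same holds, with $t=\infty$, for any weight in \eqref{eq:harm}.
\end{lemma}

\begin{proof}
Put $\lambda=1/(\rho^2a(\rho))$. Let $\psi>0$ be the ground state of $-\frac12\partial_1^2+\lambda a$ on $\R$, with $\psi(0)=1$ and eigenvalue $\mu>0$. It is even and square integrable, and on $\R_+$ it is first concave and then convex. Hence $\psi\le1$. The test function $\cos(\pi x_1/2\rho)$ on $[-\rho,\rho]$ shows that $\mu\le(\pi^2/8+1)\rho^{-2}\le3\rho^{-2}$.

Let $w(s,x_2)$ be either $e^{\mu s}$ or $e^{\sqrt{2\mu}\,x_2}$, and let accordingly $b=3t/\rho^2$ or $b=3R/\rho$. Then $F=e^{-\lambda x_3}\psi(x_1)\,w(s,x_2)$ solves $(\partial_s+L)F=0$. Since $X^3(0)\ge0$, the process $F_s=F(s,X_s(0))$ is a martingale, with $F_0=1$ and $0\le F_\sigma\le e^b$. H\"older's inequality gives
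\[
\E[F_\sigma|\Phi|]\le\E[F_\sigma|\Phi|^p]^{1/p}\le e^{b/p}\|\Phi\|_p .
\]
The functions $f_j(x)=e^{-\lambda\max\{x_3,-1\}}\psi(x_1)\min\{w(t,x_2),j\}$ are bounded. For $x_3>-1$ they satisfy $P_tf_j(0,0,x_3)=e^{-\lambda x_3}P_tf_j(0)$. So \eqref{eq:semigroup} yields
\[
\lambda^kP_tf_j(0)\le\E[F_t|\Phi|]=\E[F_\sigma|\Phi|].
\]
Since $P_tf_j(0)\to1$, we get \eqref{eq:lower}. In the harmonic case, apply \eqref{eq:harm} directly to the second choice of $F$.
\end{proof}

\begin{example}[Theorem~\ref{thm:mom} is sharp]\label{ex:poly}
Let $m\ge4$ be even and $a(x_1)=x_1^{m-2}$. Bracketing $A_0$ with $A_1$ a total of $m-2$ times gives a nonzero multiple of $\partial_3$, so (H1) holds with order $m$. With $1/\rho=\max\{\sqrt{p/t},\,p/R\}$, the minimum in \eqref{eq:lower} is at most $p$. Hence every local weight satisfies
\[
\|\Phi\|_p\ge e^{-3}\max\Bigl\{\sqrt{\frac pt},\ \frac pR\Bigr\}^{km}.
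\]
In particular $\E\exp(c|\Phi|^\gamma)=\infty$ for all $c>0$ and $\gamma>1/(km)$.
\end{example}

\begin{example}[Theorem~\ref{thm:main} is sharp]\label{ex:flat}
\emph{For every sequence $(c_j)$ of real numbers there is $a$ such that $\partial_t+L$ is hypoelliptic and, for $k=R=1$ and any $t>0$, every local weight satisfies $\|\Phi\|_j\ge c_j$ for all $j\ge1$.}

Choose $1\ge\rho_1\ge\rho_2\ge\dots>0$ with $\rho_j^{-4}\ge c_j$. Define $a$ by $a(0)=a'(0)=0$ and
\[
a''(x_1)=\sum_{i\ge1}b_i\exp\Bigl(-\frac3{i|x_1|}\Bigr),\qquad0<b_i\le2^{-i}e^{-3/\rho_i},
\]
with $b_i$ so small that the series converges in $C^\infty$. Considering $i\le j$ and $i>j$ separately, we see that $a''\le e^{-3/(j\rho_j)}$ on $[-\rho_j,\rho_j]$. Thus $a(\rho_j)\le\rho_j^2e^{-3/(j\rho_j)}$, and \eqref{eq:lower} gives $\|\Phi\|_j\ge\rho_j^{-4}$. On the other hand $a'(\rho)\ge\frac12\rho\,b_ie^{-6/(i\rho)}$ for each $i$, so
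\begin{equation}\label{eq:flat}
\rho\log a'(\rho)\to0\quad\text{as }\rho\searrow0 .
\end{equation}
This is the analogue of the condition found by Kusuoka and Stroock \cite{KS2} for a degenerating diffusion coefficient. We check that it implies the hypothesis of Lemma~\ref{lem:boot}.

Let $u$ be harmonic for $\partial_t+L$ on $U\subset\R^4$, with $|u|\le1$, and let $K\subset U'\Subset U$ with $K$ compact and $U'$ open. For small $\eta>0$, the difference $v(s,x)=u(s,x+\eta e_3)-u(s,x)$ is harmonic on $U'$. Let $\rho$ be small, $h=\rho^2$, and let $z=(s_0,x)\in U'$ have distance more than $7\rho$ from $\partial U'$. By symmetry we may assume $x_1\ge0$. On $[0,h]$ write
\[
Z^1_s=\xi\,\rho\sin(\pi s/h)+Z'_s,
\]
where $\xi$ is centred Gaussian with variance $2/\pi^2$ and independent of $(Z',Z^2)$. Fix a nonzero $\phi\in C_c^\infty({]3,4[})$ with $0\le\phi\le1$. Let $G$ be $\phi(\xi)$ times the indicator of the event that $|Z'|,|Z^2|\le\rho$ on $[0,h]$. By scaling, $c_*=\E[G]>0$ does not depend on $\rho$.

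Given $(Z',Z^2)$, only the last coordinate $F(\xi)$ of $Y_h(z)$ depends on $\xi$. On the above event and for $3\le\xi\le4$, we have $-\rho\le Z^1\le5\rho$ on $[0,h]$ and $Z^1\ge\rho$ on $[h/4,3h/4]$. As $a'$ is odd and increasing,
\[
F'(\xi)=\rho\int_0^ha'(x_1+Z^1_s)\sin(\pi s/h)\,ds\ge\frac{2\sqrt2-2}\pi\,\rho^3a'(\rho),
\]
while $|F''|\le C$. So the image under $F$ of the law of $\xi$, weighted by $\phi$, has a density of total variation at most $\Lambda_\rho=C(\rho^3a'(\rho))^{-2}$. It follows that $|\E[G\,v(Y_h)]|\le\Lambda_\rho\eta$. Now use the mean value property at the time $h\wedge\inf\{s\colon|Z_s|=6\rho\}$, which equals $h$ on $\{G>0\}$. We obtain
\[
|v(z)|\le\Lambda_\rho\eta+(1-c_*)\sup_{|z'-z|\le7\rho}|v(z')| .
\]
Starting from $K$, this can be iterated a number of times proportional to $1/\rho$. Hence $\sup_K|v|\le C\Lambda_\rho\eta+Ce^{-c/\rho}$. By \eqref{eq:flat}, $\Lambda_\rho=e^{o(1/\rho)}$, and the choice $\rho=c/\log(1/\eta)$ gives $\sup_K|v|\le C\sqrt\eta$.

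Finally, for two points at distance $\eta$ which differ only in $(x_1,x_2)$, couple the planar Brownian motions by reflection. Except with probability $O(\sqrt\eta)$, they meet before time $\eta$, with both diffusions still in a fixed compact subset of $U$. At that moment the third coordinates differ by $O(\eta)$. So the values of $u$ at the two points differ by $O(\sqrt\eta)$, and Lemma~\ref{lem:boot} applies with $\gamma=1/2$.
\end{example}

\section{Concluding Remarks}\label{S8}\noindent
1. The density $\phi_x$ in the proof of Theorem~\ref{thm:main} depends only on $L$, $t$, $D$ and $\CD$, not on the SDE chosen to represent $L$. Any other weight satisfying \eqref{eq:formula} has $\Phi(x)$ as its conditional expectation given $(\sigma,X_\sigma(x))$. Thus $\Phi(x)$ has the smallest $L^p$-norm among them, for every $p$. The price is that, unlike the weights of \cite{AT}, it is not given by an explicit expression in the derivative flow.

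2. Example~\ref{ex:poly} proves the optimality of \eqref{eq:mom} among systems of order $m$ when $m\ge4$ is even. We do not know the best power of $p$ for $m=2$ or for odd $m\ge3$.

\end{document}
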